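\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Pol}{\mathcal{P}}
\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Equilateral sets in renormings]{Banach spaces with no uncountable equilateral set in any equivalent norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the problem whether every nonseparable Banach space can be renormed so as to contain an uncountable equilateral set. Assuming $\diamondsuit$, we construct a nonmetrizable first countable compact space $K$ such that, in every equivalent norm on $C(K)$, the infimum of the distances between distinct points of any uncountable set is at most half of its diameter. The constant $1/2$ is optimal. In particular no renorming of $C(K)$ has an uncountable equilateral set, or an uncountable $(1+\varepsilon)$-separated set in its unit ball. This answers a question of Koszmider. From the continuum hypothesis alone we obtain, for each $\theta>1/2$, a nonseparable Banach space with the same property for the constant $\theta$. It has no support sets, which answers a question of D\v zamonja and Juh\'asz. We leave open whether the continuum hypothesis suffices for an example of the form $C(K)$.
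\end{abstract}

\maketitle

\section{Introduction}

This paper is about those restrictions on distances in uncountable subsets of a Banach space which survive every renorming. A set is \emph{equilateral} if all distances between its distinct points are equal, and \emph{$r$-separated} if they all exceed $r$. For a seminorm $p$ and a set $A$ let $\sep_p(A)$ and $\diam_p(A)$ be the infimum and the supremum of $p(x-y)$ over distinct $x,y\in A$. We say that a Banach space $X$ has property $(U_\theta)$ if
\[
\sep_p(A)\leq\theta\,\diam_p(A)
\]
for every uncountable $A\subseteq X$ and every continuous seminorm $p$ on $X$. If $\theta<1$, this excludes uncountable equilateral sets in all equivalent norms. By the Riesz lemma a nonseparable space cannot have $(U_\theta)$ with $\theta<1/2$.

Koszmider \cite{equi} obtained by forcing a nonseparable space $C(K)$ with no uncountable equilateral set in the supremum norm. He also showed that there is no such $C(K)$ under Martin's axiom and the negation of the continuum hypothesis (CH). Later he derived his example from CH \cite{ramsey}. Outside the class of $C(K)$ spaces there are now ZFC examples, due to Koszmider and Wark \cite{wark} and to Koszmider \cite{concentrate}, and further consistent ones \cite{ghk,kr,bmr}. These results concern particular norms. Mercourakis and Vassiliadis \cite{mv} proved that any space with an uncountable biorthogonal system has a renorming with an uncountable equilateral set, and this applies to the space of \cite{equi}. Excluding biorthogonal systems is not enough: Kunen's CH space $C(L)$ (see \cite{neg}) has no uncountable biorthogonal system, but the characteristic functions of the clopen subsets of $L$ form an uncountable equilateral set. It was asked in \cite{equi} whether there is consistently a nonseparable Banach space, and in particular one of the form $C(K)$, with no uncountable equilateral set in any renorming.

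We answer both questions positively. Our main result (Theorem \ref{mainck}) is that \emph{under $\diamondsuit$ there is a nonseparable $C(K)$ with the optimal property $(U_{1/2})$}. We also prove (Theorem \ref{mainch}) that \emph{under CH, for every $\theta>1/2$, there is a nonseparable Banach space with $(U_\theta)$}. The latter space has no support sets. Nonseparable spaces without support sets, whose existence is a problem of Rolewicz, were known from forcing constructions \cite{bgt,rolewicz,generic}. Whether CH yields one was asked by D\v zamonja and Juh\'asz \cite{dj} (see also \cite{survey}), and as far as we know this has remained open.

In Section 2 we describe our compact spaces. They arise from the Cantor set by replacing $\omega_1$ of its points with arcs. The splitting into arcs and the approximation in Lemma \ref{representation} are adapted from \cite{equi}, although our spaces are not connected. The essential difference is that a splitting function may vary along the arcs introduced earlier. Dependence of later coordinates on earlier ones is the familiar way of destroying biorthogonal systems, as in Kunen's space and in \cite{shelah,bgt,rolewicz,generic}.

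In Section 3 we define anti-Ramsey splitting sequences and deduce the geometric properties. The midpoint argument of \cite{equi} gives two elements of an uncountable set $A$ whose difference is small at each point of $K$. We then show that twice this difference can be approximated by convex combinations of differences of elements of $A$. This statement does not depend on the choice of an equivalent norm.

Section 4 contains the constructions. Under CH a countable initial part of a potential counterexample becomes available only after a delay, and the coordinates added in the meantime cannot be controlled. We deal with this by letting each coordinate depend on the earlier ones through contractions, so that only dependences of bounded depth matter. Coefficients smaller than one were used for another purpose, namely to produce almost biorthogonal systems, by Lopez-Abad and Todorcevic \cite{generic}. Section 5 collects the conclusions and states what remains open.

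Banach spaces are real, and $\|\cdot\|$ is the supremum norm. For $\diamondsuit$, clubs and Cohen forcing we refer to \cite{kunen}. We put $J=[-1,1]$. For $s\in2^{<\omega}$ the \emph{cone} $[s]$ is the set of elements of $2^\omega$ extending $s$. Any two cones are disjoint or nested.

\section{Split Cantor sets}

We treat two cases simultaneously. Each specifies a number $\lambda$ and two classes of polynomials $\A\subseteq\Pol$.

\smallskip
\noindent\textbf{Case I.} $\lambda=1$, $\Pol=\Q[t]$ and $\A=\{\varphi\in\Pol:\varphi[J]\subseteq J\}$.

\noindent\textbf{Case II.} $0<\lambda<1$, $\Pol=\{a+bt:a,b\in\Q\}$ and
\[\A=\{a+bt\in\Pol:|a|+|b|\leq1,\ |b|\leq\lambda\}.\]
In both cases $\A$ contains the rational constants from $J$, and $\Pol$ is closed under composition.

\begin{definition}
A \emph{splitting sequence} $(r_\xi,f_\xi)_{\xi<\alpha}$, where $\alpha\leq\omega_1$, and its spaces $K_\beta\subseteq2^\omega\times J^\beta$ for $\beta\leq\alpha$ are given recursively. Here $\pi$ denotes the projection onto $2^\omega$, and $t_\xi$ is the $\xi$-th coordinate function.
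\begin{enumerate}
\item $K_0=2^\omega$, and at limit ordinals we take inverse limits.
\item $r_\xi\in2^\omega\setminus\{r_\eta:\eta<\xi\}$, and $f_\xi:K_\xi\setminus\pi^{-1}(r_\xi)\to J$ is continuous.
\item $K_{\xi+1}=\{(z,t)\in K_\xi\times J:\pi(z)=r_\xi\text{ or }t=f_\xi(z)\}$.
\end{enumerate}
\end{definition}

The set $K_{\xi+1}$ is closed in $K_\xi\times J$ and projects onto $K_\xi$. So all the spaces are compact, and for $\beta\leq\gamma$ we may regard $C(K_\beta)$ isometrically as a subspace of $C(K_\gamma)$. By induction, the fibre of $\pi$ in $K_\beta$ over $r$ is a singleton unless $r=r_\eta$ for some $\eta<\beta$. In that case $t_\eta$ maps the fibre, denoted $R_\eta$, homeomorphically onto $J$. We identify clopen subsets of $2^\omega$ with their preimages under $\pi$, and write $\chi_s$ for the characteristic function of $[s]$.

\begin{definition}
A \emph{piece} with cone $[s]$ is an expression $c\chi_s$ with $c\in\Q$, or an expression $\chi_sP(t_\eta)$ with $P\in\Pol$ nonconstant and $r_\eta\in[s]$. A piece of the second kind has \emph{index} $\eta$ and \emph{slope} $\max_J|P'|$. A piece is \emph{admissible} if its constant or polynomial belongs to $\A$.

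A \emph{simple function} is a finite sum of pieces with pairwise disjoint cones, always considered together with these pieces. Its \emph{base} is the union of the cones, and its \emph{height} is the least ordinal greater than all the indices. It is \emph{admissible} if all its pieces are.
\end{definition}

Different pieces of a simple function cannot have the same index. For $P\in\Pol$ and an admissible $h$ we write $P\circ h$ for the simple function obtained by applying $P$ to each piece of $h$ on its cone. It has the same base as $h$. In Case II its slopes are at most $\lambda\max_J|P'|$.

From now on we consider only splitting sequences in which each $f_\xi$ is a sum of admissible pieces, with indices below $\xi$, whose cones partition $2^\omega\setminus\{r_\xi\}$. For a sequence of length $\omega_1$ put $K=K_{\omega_1}$. In Case I let $X=C(K)$. In Case II let
\[
X=\{x\in C(K): x\restriction R_\eta\text{ is an affine function of }t_\eta\text{ for each }\eta<\omega_1\}.
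\]
This is a closed subspace which contains the constants and is closed under multiplication by each $\chi_s$.

\begin{lemma}\label{representation}
Let $x\in X$, let $E\subseteq2^\omega$ be clopen and let $\varepsilon>0$. There is a simple function $y$ with base $E$ such that $|x-y|<\varepsilon$ on $E$. If $\|x\|\leq\lambda$, then $y$ can be chosen admissible.
\end{lemma}

\begin{proof}
Let $r\in E$. On $\pi^{-1}(r)$ the function $x$ differs by less than $\varepsilon$ from a rational constant or, if $r=r_\eta$, from $P(t_\eta)$ for some $P\in\Pol$. In Case I this is the Weierstrass theorem, and in Case II it follows from the definition of $X$. If $\|x\|\leq\lambda$, the constant or polynomial can be taken from $\A$. By compactness of $K$ the same approximation holds on a cone $[s]\subseteq E$ containing $r$. Cover $E$ by finitely many such cones, keep the maximal ones, and add up the corresponding pieces.
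\end{proof}

\begin{proposition}\label{properties}
$K$ is a first countable compact space. The space $X$ contains all the $t_\xi$ and all simple functions, and has density $\omega_1$.
\end{proposition}

\begin{proof}
Each point of $K$ is determined by the values of $\pi$ and of at most one $t_\eta$. So it is a $G_\delta$ point, and $K$ is first countable. On $R_\eta$ with $\eta\neq\xi$ the function $t_\xi$ is constant or equals $\varphi(t_\zeta)$ with $\varphi\in\A$ and $\zeta<\xi$. By induction $t_\xi\in X$, and hence the simple functions belong to $X$. There are $\omega_1$ of them, and they are dense by Lemma \ref{representation}. Finally $\|t_\xi-t_\eta\|\geq1$ for $\eta<\xi$, since $t_\eta$ is constant on $R_\xi$.
\end{proof}

\section{Anti-Ramsey splitting sequences}

The property we need says roughly the following. Every uncountable subset of $X$ contains many functions of one common shape, in which the coordinates involved can be prescribed at will outside arbitrarily small cones.

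\begin{definition}
A \emph{slot} is a pair $(s,P)$ with $s\in2^{<\omega}$ and $P\in\Pol$ nonconstant. Its cone is $[s]$. An \emph{instruction} for this slot is a pair $(v,h)$, where $v\supseteq s$ and $h$ is an admissible simple function with base $[s]\setminus[v]$. An ordinal $\eta$ \emph{obeys} the instruction if $t_\eta=h$ on $[s]\setminus[v]$.

A \emph{frame} is a pair $F=(g,W)$, where $g$ is a simple function and $W$ is a finite, possibly empty, set of slots with pairwise disjoint cones. A \emph{task} $T$ for $F$ assigns an instruction $T(w)$ to each $w=(s_w,P_w)\in W$. A function \emph{performs} $T$ if it is of the form
\[
g+\sum_{w\in W}\chi_{s_w}P_w(t_{\eta_w}),
\]
where $\eta_w$ obeys $T(w)$ for each $w\in W$.
\end{definition}

\begin{definition}\label{antiramsey}
A splitting sequence of length $\omega_1$ is \emph{anti-Ramsey} if for every uncountable $A\subseteq X$ and every $\varepsilon>0$ there is a frame $F$ such that, for each task $T$ for $F$, uncountably many elements of $A$ lie within $\varepsilon$ of a function performing $T$.
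\end{definition}

For $F=(g,\{(s_i,P_i):i<m\})$ and $u$ in the unit ball $B_X$ put
\[
F(u)=g+\sum_{i<m}\chi_{s_i}P_i(u)\in X.
\]
A function performing a task for $F$ equals $F(u)$ with $u=\sum_i\chi_{s_i}t_{\eta_i}\in B_X$.

\begin{lemma}\label{two}
Let $A$, $\varepsilon$ and $F=(g,\{(s_i,P_i):i<m\})$ be as in Definition \ref{antiramsey}.
\begin{enumerate}
\item Given rationals $q_i\in J$, there are distinct $x_0,x_1\in A$ and $u_0,u_1\in B_X$ vanishing outside $\bigcup_i[s_i]$ such that $\|x_j-F(u_j)\|\leq\varepsilon$ and $u_j=q_i$ on $[s_i^\frown j]$ for $i<m$ and $j<2$.
\item If $u\in X$ and $\|u\|\leq\lambda$, then $\dist(F(u),\conv A)\leq\varepsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $j<2$ use the task with instructions $(s_i^\frown(1-j),\,q_i\chi_{s_i^\frown j})$.

(2) Fix $n\geq1$. For each $i$ choose $v_i^l\supseteq s_i$, $l<n$, with pairwise disjoint cones. By Lemma \ref{representation} there are admissible $h_i^l$ with base $[s_i]\setminus[v_i^l]$ such that $|P_i(h_i^l)-P_i(u)|<1/n$ on this base. Let $y_l$ perform the task with instructions $(v_i^l,h_i^l)$, $i<m$, and lie within $\varepsilon$ of an element of $A$. At each point of $K$ we have $|y_l-F(u)|<1/n$ for all but at most one $l$. For the exceptional $l$ the difference is at most $D=\sum_i\diam P_i[J]$. So the average of the $y_l$ is within $(1+D)/n$ of $F(u)$, and within $\varepsilon$ of $\conv A$. Now let $n\to\infty$.
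\end{proof}

In the next two proofs $A\subseteq X$ is uncountable and $p$ is a continuous seminorm. After scaling we may assume $p\leq\|\cdot\|$, and we may assume $d=\diam_p(A)<\infty$. Since $\diam_p(\conv A)=d$, we have
\begin{equation}\label{diam}
p(y-y')\leq d+2\varepsilon\quad\text{if}\quad\dist(y,\conv A)\leq\varepsilon\text{ and }\dist(y',\conv A)\leq\varepsilon.
\end{equation}

\begin{theorem}\label{geomI}
In Case I, if the splitting sequence is anti-Ramsey, then $C(K)$ has property $(U_{1/2})$.
\end{theorem}

\begin{proof}
Fix $\varepsilon>0$, and let $F=(g,\{(s_i,P_i):i<m\})$ be given by Definition \ref{antiramsey}. Write $P_i[J]=[a_i,b_i]$. Let $B$ be the set of all $y\in C(K)$ such that $y-g$ vanishes outside $\bigcup_i[s_i]$ and takes values in $[a_i,b_i]$ on each $[s_i]$.

We claim that $\dist(y,\conv A)\leq\varepsilon$ for all $y\in B$. On $[s_i]$ write $y-g=a_i+(b_i-a_i)\psi$ with $0\leq\psi\leq1$. Given $n\geq1$, put
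\[\psi_l=\min(1,\max(0,n\psi-l))\qquad(l<n).\]
The average of the $\psi_l$ is $\psi$, and at each point all but at most one of them take the value $0$ or $1$. Choose $\sigma_i,\tau_i\in J$ with $P_i(\sigma_i)=a_i$ and $P_i(\tau_i)=b_i$. Let $u_l=\sigma_i+(\tau_i-\sigma_i)\psi_l$ on each $[s_i]$, and $u_l=0$ elsewhere. On $[s_i]$ both $P_i(u_l)$ and $a_i+(b_i-a_i)\psi_l$ lie in $[a_i,b_i]$, and they agree wherever $\psi_l\in\{0,1\}$. Hence
\[
\Big\|y-\frac1n\sum_{l<n}F(u_l)\Big\|\leq\frac1n\sum_{i<m}(b_i-a_i).
\]
The claim follows from Lemma \ref{two}(2) by letting $n\to\infty$.

Let $c_i=(a_i+b_i)/2$ and $\rho_i=(b_i-a_i)/2$. By the intermediate value theorem there are rationals $q_i\in J$ with $|P_i(q_i)-c_i|\leq\varepsilon$. Take $x_j$ and $u_j$ from Lemma \ref{two}(1). The function $F(u_0)-F(u_1)$ vanishes outside $\bigcup_i[s_i]$. On $[s_i]$ its modulus is at most $\rho_i+\varepsilon$, because at each point there one of $u_0,u_1$ equals $q_i$. Truncating it at $\pm\rho_i$ on each $[s_i]$, we obtain $z\in C(K)$ with $\|x_0-x_1-z\|\leq3\varepsilon$ and
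\[g+\sum_{i<m}c_i\chi_{s_i}\pm z\in B.\]
The claim and \eqref{diam} give $2p(z)\leq d+2\varepsilon$. So $p(x_0-x_1)\leq d/2+4\varepsilon$, and $\varepsilon$ was arbitrary.
\end{proof}

A sequence $(x_\alpha,x_\alpha^*)_{\alpha<\omega_1}$ in $X\times X^*$ is \emph{semi-biorthogonal} if $x_\alpha^*(x_\alpha)=1$, $x_\alpha^*(x_\beta)=0$ for $\beta<\alpha$, and $x_\alpha^*(x_\beta)\geq0$ for $\beta>\alpha$. A \emph{support set} is a nonempty closed convex set $C$ such that at each point of $C$ some functional, nonconstant on $C$, attains its minimum over $C$. Borwein and Vanderwerff \cite{bv} proved that a Banach space contains a support set if and only if it has a semi-biorthogonal sequence of length $\omega_1$.

\begin{theorem}\label{geomII}
In Case II, if the splitting sequence is anti-Ramsey, then $X$ has property $(U_{1/(2\lambda)})$ and has no semi-biorthogonal sequence of length $\omega_1$.
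\end{theorem}

\begin{proof}
In Case II the map $u\mapsto F(u)$ is affine for every frame $F$. Fix $\varepsilon>0$, take $F$ from Definition \ref{antiramsey}, and apply Lemma \ref{two}(1) with all $q_i=0$. At each point one of $u_0,u_1$ vanishes, so $u=u_0-u_1\in B_X$. Moreover
\[F(\lambda u)-F(-\lambda u)=2\lambda\big(F(u_0)-F(u_1)\big).\]
Lemma \ref{two}(2) and \eqref{diam} give $p(x_0-x_1)\leq(d+2\varepsilon)/(2\lambda)+2\varepsilon$. This proves the first assertion.

Suppose that $(x_\alpha,x_\alpha^*)_{\alpha<\omega_1}$ is semi-biorthogonal. Passing to a subsequence, we may assume that $\|x_\alpha^*\|\leq M$ for all $\alpha$. The $x_\alpha$ are distinct. Take $F$ for $A=\{x_\alpha:\alpha<\omega_1\}$ and a positive $\varepsilon<\lambda/(6M)$. By Lemma \ref{two}(2) there is $\gamma<\omega_1$ such that $F(0)$ is within $2\varepsilon$ of a convex combination of $\{x_\beta:\beta<\gamma\}$. Using any task for $F$, find $\alpha\geq\gamma$ and $u\in B_X$ with $\|x_\alpha-F(u)\|\leq\varepsilon$. Then $x_\alpha^*(F(0))\leq2M\varepsilon$ and $x_\alpha^*(F(u))\geq1-M\varepsilon$. Since $x_\alpha^*\geq0$ on $A$, Lemma \ref{two}(2) yields
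\[
-M\varepsilon\leq x_\alpha^*(F(-\lambda u))=(1+\lambda)x_\alpha^*(F(0))-\lambda x_\alpha^*(F(u))\leq5M\varepsilon-\lambda.
\]
This contradicts the choice of $\varepsilon$.
\end{proof}

\section{Constructions from $\diamondsuit$ and CH}

Simple functions, frames and tasks are finite expressions built from binary sequences, rationals and countable ordinals. Let $H$ be the set of all finite expressions built from these symbols, and let $H_\delta$ consist of those whose ordinals are below $\delta$. Then $H$ is the continuous increasing union of the countable sets $H_\delta$. Fix a sequence $(S_\beta)_{\beta<\omega_1}$ of countable subsets of $H$ as follows.
\begin{itemize}
\item In Case I we assume $\diamondsuit$, and require that for each $\Phi\subseteq H$ the set $\{\delta:\Phi\cap H_\delta=S_\delta\}$ be stationary.
\item In Case II we assume CH, and require that every countable subset of $H$ be one of the $S_\beta$.
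\end{itemize}
A \emph{rule} is a function $\Phi$ defined on a set of frames such that $\Phi(F)$ is a task for $F$. We identify it with its graph, a subset of $H$. A rule $\Phi$ is \emph{known at} $\xi$ if $\Phi\subseteq H_\xi$ and $\Phi=S_\beta$ for some $\beta\leq\xi$. It is then known at all later ordinals.

We want simple functions to perform, approximately, tasks chosen by a given rule. This will be proved by induction on the height, and in the induction we must keep track of the slots already reserved for higher coordinates.

\begin{definition}\label{resolve}
A \emph{configuration} is a frame $(y,W)$ in which the cones of the slots are disjoint from the base of $y$. Its height is that of $y$. Let $\Phi$ be a rule and $e>0$. The configuration is \emph{$(\Phi,e)$-resolved} by a frame $F=(g,W\cup W')$ in the domain of $\Phi$, where $W\cap W'=\emptyset$, if there are ordinals $\eta_w$ ($w\in W'$) below the height of $y$ such that $\eta_w$ obeys $\Phi(F)(w)$ and
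\[
\Big\|y-g-\sum_{w\in W'}\chi_{s_w}P_w(t_{\eta_w})\Big\|\leq e.
\]
\end{definition}

In particular, if $(y,\emptyset)$ is resolved by $F$, then $y$ is within $e$ of a function performing $\Phi(F)$. If $\Phi\subseteq H_\xi$ and $y$ has height at most $\xi$, then Definition \ref{resolve} involves only functions in $C(K_\xi)$. So its truth is settled by the first $\xi$ terms of the splitting sequence.

We now construct the sequence. Suppose that $(r_\eta,f_\eta)_{\eta<\xi}$ is given. Let $\PP_\xi$ be the countable set of \emph{conditions} $(v,h)$, where $v\in2^{<\omega}$ and $h$ is an admissible simple function of height at most $\xi$ with base $2^\omega\setminus[v]$. A condition $(v',h')$ \emph{extends} $(v,h)$ if $v'\supseteq v$ and every piece of $h$ is a piece of $h'$. If $s\subseteq v$, then each cone of $h$ is contained in $[s]$ or disjoint from it. Let $h_s$ be the sum of the pieces inside $[s]$. Its base is $[s]\setminus[v]$.

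A \emph{requirement at} $\xi$ consists of a rule $\Phi$ known at $\xi$, a rational $e>0$, and a configuration $(y_0,W\cup\{(s,P)\})$ of height at most $\xi$ with a distinguished slot $(s,P)\notin W$. For $(v,h)\in\PP_\xi$ with $v\supseteq s$ consider the configuration
\begin{equation}\label{config}
c(v,h)=\big(y_0+P\circ h_s,\ W\cup\{(v,P)\}\big),
\end{equation}
whose height is at most $\xi$. Whenever a frame $F$ $(\Phi,e)$-resolves $c(v,h)$ and $\Phi(F)$ assigns the instruction $(v',h')$ to the slot $(v,P)$, the pair $(v',h+h')$ is a condition extending $(v,h)$. Let $D$ be the set of all conditions obtained in this way from the given requirement.

There are only countably many requirements at $\xi$, and $v$ can always be lengthened in any direction by adding constant pieces to $h$. So we can choose a sequence $(v_n,h_n)_{n<\omega}$ in $\PP_\xi$, each term extending the previous one, such that
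\begin{enumerate}
\item[(a)] $r_\xi=\bigcup_nv_n$ belongs to $2^\omega\setminus\{r_\eta:\eta<\xi\}$;
\item[(b)] for each requirement at $\xi$, some term either belongs to its set $D$ or has no extension in $D$.
\end{enumerate}
Let $f_\xi$ be equal to $h_n$ outside $[v_n]$, for every $n$. This completes the construction.

\begin{lemma}\label{step}
Let $\Phi$ be known at $\xi$ and let $e>0$ be rational. Let $(y,W)$ be a configuration whose piece of largest index is $\chi_sP(t_\xi)$, and let $y_0$ be the sum of the other pieces of $y$. Suppose that the configuration \eqref{config} is $(\Phi,e)$-resolved for every $(v,h)\in\PP_\xi$ with $v\supseteq s$. Then $(y,W)$ is $(\Phi,e)$-resolved.
\end{lemma}

\begin{proof}
The data form a requirement at $\xi$. Since $r_\xi\in[s]$, we have $v_n\supseteq s$ for large $n$. By the hypothesis these terms, and hence all terms, have extensions in $D$. By (b) some term belongs to $D$. Write it as $(v',h+h')$, obtained from $(v,h)$ and a frame $F$.

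We have $t_\xi=h+h'$ outside $[v']$. Therefore $\xi$ obeys the instruction $(v',h')$ which $\Phi(F)$ gives to $(v,P)$, and
\[y=(y_0+P\circ h_s)+\chi_vP(t_\xi).\]
As $F$ resolves $c(v,h)$, it also resolves $(y,W)$: add the slot $(v,P)$ to $W'$, with the ordinal $\xi$.
\end{proof}

\begin{theorem}\label{existence}
The sequence just constructed is anti-Ramsey, under $\diamondsuit$ in Case I and under CH in Case II.
\end{theorem}

\begin{proof}
Suppose that Definition \ref{antiramsey} fails for $A$ and $\varepsilon$. Shrinking $A$, we may assume that $A=\{x_\alpha:\alpha<\omega_1\}$, enumerated without repetitions. For every frame $F$ choose a task $\Phi(F)$ such that the set
\[N(F)=\{\alpha:x_\alpha\text{ is within $\varepsilon$ of a function performing }\Phi(F)\}\]
is countable. Let $C$ be the club of all $\delta$ such that $\Phi(F)\in H_\delta$ and $N(F)\subseteq\delta$ for every frame $F\in H_\delta$. For $\delta\in C$ the set $\Phi_\delta=\Phi\cap H_\delta$ is a rule defined on all frames in $H_\delta$. Fix a positive rational $e\leq\varepsilon/2$ and simple functions $y_\alpha$ with $\|x_\alpha-y_\alpha\|\leq e$. We abbreviate ``$(\Phi_\delta,e)$-resolved'' to ``$\delta$-resolved''.

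It suffices to find $\delta\in C$ and $\alpha\geq\delta$ such that $(y_\alpha,\emptyset)$ is $\delta$-resolved. Indeed, the resolving frame $F\in H_\delta$ would then satisfy $\alpha\in N(F)\subseteq\delta$, a contradiction. We start with an observation.
\begin{enumerate}
\item[$(*)$] If $\delta\in C$ and all pieces of $y$ with index at least $\delta$ have slope at most $e$, then every configuration $(y,W)$ is $\delta$-resolved.
\end{enumerate}
To see this, replace each such piece $\chi_sP(t_\eta)$ by $P(0)\chi_s$. The result is a simple function $g\in H_\delta$ with $\|y-g\|\leq e$, and $(g,W)$ resolves $(y,W)$.

\smallskip
\noindent\emph{Case I.} Choose $\delta\in C$ with $\Phi_\delta=S_\delta$. Then $\Phi_\delta$ is known at every $\xi\geq\delta$. By induction on the height, every configuration is $\delta$-resolved: for heights at most $\delta$ use $(*)$, and for larger heights use Lemma \ref{step}. In particular $(y_\delta,\emptyset)$ is $\delta$-resolved.

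\smallskip
\noindent\emph{Case II.} Each $\Phi_\gamma$ with $\gamma\in C$ is known at some countable ordinal. Hence
\[C_0=\{\delta\in C:\Phi_\gamma\text{ is known at $\delta$ for all }\gamma\in C\cap\delta\}\]
is a club. Let $C_{k+1}$ be the club of limit points of $C_k$.

\smallskip
\noindent\textbf{Claim.} If $\delta\in C_k$ and all pieces of $y$ with index at least $\delta$ have slope at most $e\lambda^{-k}$, then every configuration $(y,W)$ is $\delta$-resolved.

\smallskip
\noindent\emph{Proof of the Claim.} For $k=0$ this is $(*)$. Assume it for $k$, and let $\delta$ and $y$ satisfy the hypothesis for $k+1$. Choose $\gamma\in C_k\cap\delta$ greater than all those indices of $y$ which are below $\delta$. Call a configuration $(z,V)$ \emph{tame} if
\begin{itemize}
\item the pieces of $z$ with index in $[\gamma,\delta)$ have slope at most $e\lambda^{-k}$, and
\item the pieces of $z$ with index at least $\delta$ have slope at most $e\lambda^{-k-1}$.
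\end{itemize}
The configuration $(y,W)$ is tame. We show by induction on the height that all tame configurations are $\gamma$-resolved. This suffices, as $\Phi_\gamma\subseteq\Phi_\delta$.

If the height is at most $\delta$, apply the Claim for $k$ and $\gamma$. Otherwise the piece $\chi_sP(t_\xi)$ of largest index has $\xi\geq\delta$, so $\Phi_\gamma$ is known at $\xi$. For any $(v,h)\in\PP_\xi$ with $v\supseteq s$, the slopes of $P\circ h_s$ are at most $\lambda\cdot e\lambda^{-k-1}=e\lambda^{-k}$. Thus the corresponding configurations \eqref{config} are tame and have smaller height. They are $\gamma$-resolved by the inductive hypothesis, and Lemma \ref{step} applies. This proves the Claim.

\smallskip
Since $\lambda<1$, there is $k$ such that for uncountably many $\alpha$ all slopes of $y_\alpha$ are at most $e\lambda^{-k}$. Take $\delta\in C_k$ and such an $\alpha\geq\delta$. By the Claim, $(y_\alpha,\emptyset)$ is $\delta$-resolved.
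\end{proof}

The same argument is compatible with a large continuum.

\begin{proposition}\label{cohen}
After adding $\omega_1$ Cohen reals to any model $V$ of ZFC, there is an anti-Ramsey sequence in Case I.
\end{proposition}

\begin{proof}
Let $c_\xi\in\omega^\omega$ be the Cohen reals, and put $V_\xi=V[(c_\eta)_{\eta<\xi}]$. Fix in $V$ an enumeration of each $H_\xi$ in type $\omega$. At stage $\xi$ start with the condition $(\emptyset,0)$, and let $(v_{n+1},h_{n+1})$ be the $c_\xi(n)$-th extension of $(v_n,h_n)$ in $\PP_\xi$. Declare a rule known at $\xi$ if it is contained in $H_\xi$ and belongs to $V_\xi$.

The expressions describing the first $\xi$ stages form an element of $V_\xi$. For rules known at $\xi$ and configurations of height at most $\xi$, the equalities and inequalities of Definition \ref{resolve} are $\Pi^1_1$ statements about the compact metric space coded by these expressions, so they are absolute. Hence every set $D$ belongs to $V_\xi$, and the genericity of $c_\xi$ over $V_\xi$ gives (a) and (b). By the countable chain condition, every $\Phi\subseteq H$ in the final model satisfies $\Phi\cap H_\delta\in V_\delta$ for club many $\delta$. So Lemma \ref{step} and Case I of the proof of Theorem \ref{existence} apply unchanged.
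\end{proof}

\section{Equilateral sets in equivalent renormings}

\begin{lemma}\label{permanence}
Suppose that a Banach space $Z$ has $(U_\theta)$ with $\theta<1$, and that $Y$ is isomorphic to a closed subspace of a quotient of $Z$. Then $Y$ has $(U_\theta)$. It has no uncountable equilateral set, and its unit ball has no uncountable $r$-separated set for $r>2\theta$. If $Z$ is nonseparable, then $\theta\geq1/2$.
\end{lemma}

\begin{proof}
There is a bounded operator $T$ from a closed subspace $Z_0\subseteq Z$ onto $Y$. Let $p$ be a continuous seminorm on $Y$, with $p(Tz)\leq M\|z\|_Z$ on $Z_0$. Then
\[\tilde p(z)=\inf\{p(Tz_0)+M\|z-z_0\|_Z:z_0\in Z_0\}\]
is a continuous seminorm on $Z$ extending $p\circ T$. Given an uncountable $A\subseteq Y$, choose one preimage of each of its points and apply $(U_\theta)$ to these preimages and $\tilde p$. This proves $(U_\theta)$ for $Y$. The next two assertions follow because an infinite equilateral set has $\sep=\diam>0$, and the unit ball has diameter at most $2$. Finally, by the Riesz lemma and transfinite induction, the unit ball of a nonseparable space contains an uncountable $(1-\varepsilon)$-separated set for each $\varepsilon>0$.
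\end{proof}

\begin{theorem}\label{mainck}
Assume $\diamondsuit$, or work in an extension by $\omega_1$ Cohen reals. There is a first countable compact Hausdorff space $K$ of weight $\omega_1$ such that $C(K)$ has property $(U_{1/2})$. If $Y$ is any renorming of $C(K)$, or of a closed subspace of a quotient of $C(K)$, then
\begin{enumerate}
\item $Y$ has no uncountable equilateral set;
\item the unit ball of $Y$ has no uncountable $(1+\varepsilon)$-separated set for any $\varepsilon>0$;
\item $Y$ is not isomorphic to a nonseparable $C(L)$ with $L$ compact and totally disconnected.
\end{enumerate}
\end{theorem}

\begin{proof}
Take the sequence of Theorem \ref{existence} or Proposition \ref{cohen} in Case I. Then apply Proposition \ref{properties}, Theorem \ref{geomI} and Lemma \ref{permanence}. For (3), such an $L$ has uncountably many clopen sets, and their characteristic functions form an equilateral set.
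\end{proof}

The weaker form of (3), that $C(K)$ itself is not isomorphic to such a $C(L)$, was anticipated in \cite{equi}. A consistent first countable $K$ with that weaker property was constructed by Plebanek \cite{plebanek}.

\begin{theorem}\label{mainch}
Assume CH and let $1/2<\theta<1$. There is a Banach space of density $\omega_1$ which has property $(U_\theta)$ and contains no support set. In particular, none of its equivalent norms admits an uncountable equilateral set.
\end{theorem}

\begin{proof}
Use Case II with $\lambda=1/(2\theta)$. Apply Theorems \ref{existence} and \ref{geomII}, Proposition \ref{properties}, Lemma \ref{permanence} and the theorem of \cite{bv} quoted in Section 3.
\end{proof}

Additional axioms are needed in both theorems. Under Martin's axiom and $\neg$CH every nonseparable $C(K)$ has an uncountable equilateral set \cite{equi}. Under Martin's Maximum every nonseparable Banach space has an uncountable biorthogonal system, by a theorem of Todorcevic \cite{todorcevic}, and so has a renorming with an uncountable equilateral set \cite{mv}.

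We have not been able to decide whether CH alone gives a nonseparable $C(K)$ with no uncountable equilateral set in any renorming, or a nonseparable space with exactly $(U_{1/2})$. The Claim in the proof of Theorem \ref{existence} needs the slopes to decay, whereas the proof of Theorem \ref{geomI} uses Lemma \ref{two}(2) for the whole unit ball of $C(K)$.

\end{document}
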